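\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\cJ}{\mathcal{J}}

\title{\bf Local subtraction for hadron collisions with jets:\\ Integrating the iterated counterterms in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local subtraction scheme can only be used once its counterterms have been integrated over the unresolved phase space. In the CoLoRFul scheme for hadron collisions, the integrated iterated single-unresolved counterterm is known for colour-singlet production, as an expansion in the dimensional regulator $\eps$ built from 104 integrals. We define new double-real counterterms with the same structure for a colour singlet accompanied by any number of jets, in all partonic channels. We show that they cancel every unresolved limit point by point, with full spin and colour correlations and without a partition of phase space. We then integrate the iterated counterterm exactly in $\eps$. The result contains only powers, Gamma functions and, for two emissions from the same beam, Gauss hypergeometric functions. The double-unresolved counterterm integrates to the real-emission parts of standard jet, beam and threshold soft functions.
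\end{abstract}

\section{Introduction}
\label{sec:intro}
Searches for small departures from the Standard Model at the LHC rely on QCD predictions at next-to-next-to-leading order (NNLO), often for final states with jets. The soft and collinear divergences of such predictions cancel between real and virtual corrections~\cite{KLN}, but they must be removed from each contribution before it is integrated numerically. A local subtraction scheme does this with counterterms that reproduce the singular limits at each phase space point and are added back in integrated form. General solutions have long existed at NLO~\cite{NLO}. At NNLO, integrating the counterterms is one of the main obstacles.

In the CoLoRFul scheme~\cite{STD}, double-real emission is regularized by a single-unresolved counterterm $A_1$, a double-unresolved counterterm $A_2$ and an iterated counterterm $A_{12}$. For colourless initial states $A_{12}$ was integrated in Ref.~\cite{BST}, in part numerically. For hadron collisions, Van Thurenhout et al.~\cite{source} reported its analytic integration for the production of a colour singlet without jets. This required 104 integrals, evaluated through $\mathcal O(\eps^0)$ in terms of multiple polylogarithms. The definitions, the details of the integration and the integral of $A_2$ have since appeared in Refs.~\cite{DST,FSV,DGMST}, and the scheme is implemented in {\tt NNLOCAL}~\cite{NNLOCAL}. These integrated results all concern final states without jets. Analytic formulae for arbitrary multiplicity exist in schemes that partition phase space into sectors, for lepton~\cite{LASS} and hadron~\cite{NSC} colliders, again as expansions in $\eps$. Antenna subtraction~\cite{antenna} needs no sectors, but does not subtract azimuthal correlations point by point.

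In this paper we treat the production of a colour singlet $X$ with an \textit{arbitrary number of jets} and obtain the integral of $A_{12}$ \textit{to all orders in $\eps$}. The result is Eq.~(\ref{eq:main}). We keep the structure of the CoLoRFul subtraction, its complete locality and its lack of sectors, but we change the way in which the counterterms are continued away from the limits. The 104 integrals of Ref.~\cite{source} are therefore replaced, rather than recomputed, and we have to prove that the new counterterms cancel all limits.

Several ingredients come from earlier work. Building counterterms from a soft function and ratios of jet and eikonal jet functions was proposed in Refs.~\cite{Magnea}, following the factorization of amplitudes (see e.g.\ Ref.~\cite{FS}). For colour singlets, the analogous combination of integrated beam and soft functions appears in Refs.~\cite{threshold}. Known jet and beam functions also underlie $N$-jettiness methods~\cite{jettiness}. An NLO subtraction is iterated in Refs.~\cite{FG,CHK}, outgoing momenta serve as independent variables in Ref.~\cite{KS}, and an exponential damping of real radiation is used in Ref.~\cite{LNZ}. Our contribution is an explicit set of counterterms that is consistent in all limits for any number of jets, together with its integration.

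The counterterms are defined in Sec.~\ref{sec:scheme} and their limits are checked in Sec.~\ref{sec:limits}. Sec.~\ref{sec:int} contains the integration of $A_{12}$. In Sec.~\ref{sec:together} we add the other integrated counterterms and work out Higgs production as an example. We conclude in Sec.~\ref{sec:summary}.

\section{Definition of the subtraction scheme}
\label{sec:scheme}
Two hadrons with momenta $P_A$ and $P_B$ produce $m\ge0$ jets and a colour singlet $X$ of non-zero invariant mass. All partons are massless and $d=4-2\eps$. As independent variables we take the mass $M_X$ and rapidity $Y$ of $X$, its internal phase space $\rd\phi_X$ in its rest frame, and the momenta of the outgoing partons. Momentum conservation then fixes the transverse momentum of $X$ and the incoming momentum fractions $x_a$, $x_b$. The tree-level cross section with $m+k$ partons is $\int\rd\Phi_{m+k}W_k$, where
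\begin{equation}
\label{eq:PS}
\rd\Phi_N=\rd M_X^2\,\rd Y\,\rd\phi_X\,\frac1{N!}\sum_{\text{flavours}}\prod_{l=1}^N[\rd p_l]\,,\qquad
W_k=\frac{f_a(x_a)f_b(x_b)}{2x_ax_b\,s_{AB}^2}\,|\mathcal M_{m+k}|^2J_{m+k}\,.
\end{equation}
Here $[\rd p]=\rd^{d-1}p/[(2\pi)^{d-1}2p^0]$, $s_{AB}=2P_A\cdot P_B$, and the PDFs vanish for $x>1$. The measurement function $J$ is infrared safe and vanishes near configurations with fewer than $m$ resolved jets. The measure is a product over partons, so a parton can be removed or split without affecting the others. The regularized double-real cross section is
\begin{equation}
\label{eq:RR}
\sigma^{\text{NNLO}}_{m+2}=\int\rd\Phi_{m+2}\,\big\{W_2-A_1-A_2+A_{12}\big\}\,.
\end{equation}

We call incoming and outgoing partons \textit{legs}. Their colour charges obey $\sum_i\bT_i=0$, and we write
\begin{equation}
C_i=\bT_i^2\,,\qquad \tau_{ij}=-\bT_i\cdot\bT_j\,,\qquad s_{ij}=2p_i\cdot p_j>0\,.
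\end{equation}
Masses are measured in units of an arbitrary scale $\Lambda$, which may depend on $M_X$. Each leg has a light-like reference vector $n_i$ with $2p_i\cdot n_i=1$. It points along $P_B$ for the incoming leg $a$ and along $P_A$ for every other leg.

\subsection{Emission operators}
We regard $W_k$ as a density matrix in colour and spin and take the trace at the end. An emission operator acts on such a density and lengthens its list of legs. Its value at a phase space point is the sum over all \textit{histories}, i.e.\ all ways in which it can produce the given outgoing partons. The variables $M_X$, $Y$, $\phi_X$ and all legs that do not split are left unchanged. This includes the incoming legs, and the factors $f(x)/x$ are always evaluated for the incoming legs of the final list. The counterterms thus also have support where $W_2$ vanishes, and Eq.~(\ref{eq:RR}) runs over all outgoing momenta. A factor $8\pi\alpha_s\mu^{2\eps}$ per emission is understood.

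\paragraph{Soft emission.} For light-like $p$ and $q$ define
\begin{equation}
E(p,q;k)=\frac{p\cdot q}{(p\cdot k)(q\cdot k)}\,,\qquad \xi(p,q;k)=\frac{(p+q)\cdot k}{p\cdot q}\,,\qquad D=E\,e^{-\xi}\,.
\end{equation}
The operators
\begin{equation}
\bS=\sum_{i<j}\tau_{ij}\,D(p_i,p_j;k)\,,\qquad \bZ_i=C_i\,D(p_i,n_i;k)
\end{equation}
add a gluon of momentum $k$. When its colour indices $c,c'$ are kept open, $\tau_{ij}$ and $C_i$ act on a density $\rho$ as $-\frac12(\bT_i^c\rho\bT_j^{c'}+\bT_j^c\rho\bT_i^{c'})$ and $\bT_i^c\rho\bT_i^{c'}$. The gluon of $D(p,q;k)$ is linearly polarized along $j_{pq}=p/(p\cdot k)-q/(q\cdot k)$.

With $\bE(k)=\sum_{i<j}\tau_{ij}E(p_i,p_j;k)$, the factor for two soft partons $r,s$ is~\cite{CG}
\begin{equation}
\label{eq:dsoft}
\tfrac12\{\bE(k_r),\bE(k_s)\}+\sum_{i<j}\tau_{ij}\,\omega(p_i,p_j)\,,
\end{equation}
where the first term is present only for gluons. In terms of the functions of Ref.~\cite{CG}, $\omega=\frac{C_A}4(2\mathcal S_{ij}-\mathcal S_{ii}-\mathcal S_{jj})$ for gluons and $\omega=\frac{T_R}4(\mathcal I_{ii}+\mathcal I_{jj}-2\mathcal I_{ij})$ for a $q\bar q$ pair. We set
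\begin{equation}
\bS^{(2)}=\sum_{i<j}\tau_{ij}\,\omega(p_i,p_j)\,e^{-\xi(p_i,p_j;k_r+k_s)}\,,\qquad
\bZ^{(2)}_i=C_i\,\omega(p_i,n_i)\,e^{-\xi(p_i,n_i;k_r+k_s)}\,.
\end{equation}

\paragraph{Collinear emission.} The operators $\bP_i$ and $\bP_i^{(2)}$ replace leg $i$ by two and three daughters respectively. Let $Q$ be the total momentum of the outgoing daughters. The kinematics and a virtuality $t$ are defined by
\begin{equation}
\label{eq:maps}
\begin{aligned}
&i\text{ outgoing:}&& p_i=Q-\frac{Q^2}{2Q\cdot n_i}\,n_i\,,&& t=Q^2\,,\\
&i\text{ incoming:}&& p_1=(1+2Q\cdot n_i)\,p_i\,,&& t=2p_i\cdot Q\,,
\end{aligned}
\end{equation}
where in the second line $p_1$ is the new incoming momentum. The weight is $e^{-t}$ times the spin-dependent tree-level collinear factor of Ref.~\cite{CG}, which is $\hat P/t$ or $\hat P/t^2$ for an outgoing leg and its crossing for an incoming one. It is evaluated with the exact invariants of the daughters and the light-cone fractions
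\begin{equation}
z_l=2p_l\cdot n_i>0\,.
\end{equation}
Polarizations are labelled by transverse indices in the light-cone gauge $n_i$. When the indices of the daughters are kept open, $\bP_i$ is the product of the splitting amplitude and its conjugate.

\subsection{Colour algebra}
We need to know how colour correlations act after one emission. First let $\bP_i$ or $\bZ_i$ turn leg $i$ into legs 1 and 2. For $\bZ_i$ this means that $p_1=p_i$ and that leg 2 is the gluon. Define
\begin{equation}
\tau_{12}=\frac{C_1+C_2-C_i}2\,,\qquad \tau_{1n}=\frac{C_i+C_1-C_2}2\,,\qquad \tau_{2n}=\frac{C_i+C_2-C_1}2\,.
\end{equation}
Then $-\bT_1\cdot\bT_2$ reduces to the number $\tau_{12}$, while $\bT_l$ reduces to the operator
\begin{equation}
\bTh_l=\frac{\tau_{ln}}{C_i}\,\bT_i+\frac{\eta_l}2\,\mathbf d_i\,,\qquad (\mathbf d^{\,e})_{cc'}=d^{\,ecc'}\,,
\end{equation}
on the parent. If $i$ is a gluon and $l$ is an outgoing quark or incoming antiquark, $\eta_l=1$. In the charge-conjugate case $\eta_l=-1$, and otherwise $\eta_l=0$. Indeed, for a quark parent $\bT_i$ is the only available tensor, and its coefficient follows by contraction with $\bT_i=\bT_1+\bT_2$. For three gluons $\bTh_1=\bTh_2$ by symmetry. The remaining case follows from $\mathrm{tr}(t^ct^et^{c'})=\frac14(d^{cec'}+if^{cec'})$. Since $\mathbf d_i\cdot\bT_i=0$, we have
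\begin{equation}
\label{eq:Theta}
\bTh_1+\bTh_2=\bT_i\,,\qquad -\sum_{j\ne i}\bTh_l\cdot\bT_j=\tau_{ln}\,.
\end{equation}

Next let the $(i,j)$ term of $\bS$ emit a gluon $r$, and insert $\sum_{k<l}\tau_{kl}x_{kl}$, with arbitrary weights $x_{kl}$ and with $r$ among the legs. If $O$ is the same sum without $r$, the effect is
\begin{equation}
\label{eq:colour}
\tau_{ij}\;\to\;\tfrac12\{\tau_{ij},O\}+\frac{C_A}2\,\tau_{ij}\,(x_{ir}+x_{jr}-x_{ij})\,.
\end{equation}
To see this, note that the terms without $r$ give
\begin{equation}
-\tfrac12(\bT_i^cO\bT_j^c+\bT_j^cO\bT_i^c)=\tfrac12\{\tau_{ij},O\}+\tfrac12[[O,\bT_i^c],\bT_j^c]\,.
\end{equation}
Only the $(i,j)$ term of $O$ survives in the double commutator, which equals $-C_A\tau_{ij}x_{ij}$. The coefficient of $x_{kr}$ is $\frac i2f^{c'ec}(\bT_i^{c'}\bT_k^e\bT_j^c+\bT_j^{c'}\bT_k^e\bT_i^c)$. It vanishes by antisymmetry for $k\neq i,j$ and equals $\frac12C_A\tau_{ij}$ for $k=i,j$.

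\subsection{The counterterms}
Let
\begin{equation}
\bU=\bS-\sum_i\bZ_i\,,\qquad \bU^{(2)}=\bS^{(2)}-\sum_i\bZ_i^{(2)}\,,\qquad \bK=\bU+\sum_i\bP_i\,.
\end{equation}
The counterterms in Eq.~(\ref{eq:RR}) are
\begin{align}
A_1&=\bK W_1\,,\label{eq:A1}\\
A_2&=\Big[\prod_i\big(1+\bP_i+\bP_i^{(2)}\big)\,\exp\big(\bU+\bU^{(2)}\big)\Big]_2W_0\,,\label{eq:A2}\\
A_{12}&=\bK\big(\bK W_0\big)-\Delta\,.\label{eq:A12}
\end{align}
In Eq.~(\ref{eq:A2}) the bracket selects the terms with two emissions. All its factors refer to the Born legs and momenta, and for a given pair of gluons $\frac12\bU^2$ stands for $\frac12\{\bU(k_r),\bU(k_s)\}$. In Eq.~(\ref{eq:A12}), on the other hand, the second $\bK$ acts on all legs present after the first.

The term $\Delta$ implements one modification. Suppose that $\bP_i$ or $\bZ_i$ has produced the legs $l=1,2$, and that a gluon $s$ is then emitted by $\bS$ from the dipole formed by $l$ and a Born leg $j\neq i$. We replace
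\begin{equation}
\label{eq:replace}
D(p_l,p_j)\;\to\;D'_{lj}=D(z_lp_i,p_j)+D(p_l,n_i)-D(z_lp_i,n_i)\,,
\end{equation}
where the argument $k_s$ is suppressed. In other words,
\begin{equation}
\label{eq:Delta}
\Delta=-\sum_i(\bP_i-\bZ_i)\sum_{j\neq i}\sum_{l=1,2}\bTh_l\cdot\bT_j\;\delta_{lj}\,W_0\,,\qquad \delta_{lj}=D(p_l,p_j)-D'_{lj}\,,
\end{equation}
with $\bTh_l$ and $\delta_{lj}$ evaluated for each history. This replacement is needed to match the soft limit of $A_2$. It also removes all non-trivial angular integrals from $A_{12}$.

\section{Cancellation of the unresolved limits}
\label{sec:limits}
We scale soft momenta, and the relative transverse momenta of collinear legs, by $\lambda\to0$ at generic values of the other variables. A \textit{leading} singularity behaves as $\lambda^{-2}$ in a single-unresolved limit and as $\lambda^{-4}$ in a double-unresolved one. The symbol $\simeq$ denotes equality of the leading terms.

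\medskip\noindent\textbf{Result 1.} \textit{For every $m$ and every partonic channel, the integrand of Eq.~(\ref{eq:RR}) has no leading singularity in any single- or double-unresolved limit, nor in the spurious limits in which only counterterms diverge.}\medskip

This is the usual criterion for a local subtraction, cf.\ Refs.~\cite{STD,DST,CHK}.

\subsection{Limits of the kernels}
Our input is tree-level factorization~\cite{CG}. In a single-unresolved limit $\ell$ it states that $W_{k+1}\simeq\bF_\ell W_k$, where $\bF_\ell$ is the eikonal current or splitting amplitude times its conjugate. The double soft limit is given by Eq.~(\ref{eq:dsoft}), and the triple collinear limit by $\bP_i^{(2)}$ at $t\to0$. The double collinear and soft-collinear limits equal two successive single limits, whatever their relative rate.

The kernels are themselves built from squared tree amplitudes. A splitting function describes a parton together with a Wilson line along $n_i$~\cite{RW,Magnea}, and $\omega$ describes correlated emission from two Wilson lines. They therefore factorize in the same way, as follows (see also Ref.~\cite{STD}).
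\begin{itemize}
\item[(a)] If a gluon $s$ is soft, then $\bP_i\simeq\bZ_i$. With $E_{pq}=E(p,q;k_s)$,
\begin{gather}
\bP_i^{(2)}\simeq\big(\tau_{12}E_{12}+\tau_{1n}E_{1n}+\tau_{2n}E_{2n}\big)\bP_i\,,\\
\omega(p,q)\simeq N_{pq}\,E(p,q;k_r)\,,\qquad N_{pq}=\frac{C_A}2\big(E_{pr}+E_{qr}-E_{pq}\big)\,.
\end{gather}
\item[(b)] If two of three daughters are collinear, $\bP_i^{(2)}\simeq\bF_\ell\bP_i$. If the two partons of $\bU^{(2)}$ are collinear, $\bU^{(2)}\simeq\bF_\ell\bU$. The function $\omega(p,q)$ has no leading singularity when only one of its partons is collinear to $p$ or $q$.
\item[(c)] If a gluon $s$ is collinear to $n_i$, then $\bP_i\simeq\bZ_i$ and $\bP_i^{(2)}\simeq\bP_i\,\bZ_i(k_s)$.
\item[(d)] If two partons are both soft, or both collinear to $n_i$, then $\bP_i^{(2)}\simeq\frac12\bZ_i^2+\bZ_i^{(2)}$.
\end{itemize}
The splitting functions are homogeneous in the invariants at fixed $z_l$. The limits along $n_i$ in (c) and (d) are thus rescaled versions of their soft, soft-collinear and double soft limits. Apart from the limit in which all daughters are collinear, they have no other leading singularities. In particular crossing creates none, because the fractions then enter the denominators only as sums of $1$, $z_r$ and $z_s$.

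The exponentials and the mappings respect these relations. Soft momenta drop out of $t$ and $\xi$. In (b), everything depends only on the sum of the collinear momenta, and a parton collinear to an incoming leg does not contribute to $t$. In (c) and (d), adding a momentum $k\parallel n_i$ to $Q$ leaves $p_i$ and $p_1$ unchanged and raises $t$ by $2p_i\cdot k=\xi(p_i,n_i;k)$.

We need one more property. For $k\to\alpha p$,
\begin{equation}
\label{eq:Dcoll}
D(p,q;k)\simeq\frac{e^{-\alpha}}{\alpha\,p\cdot k}\,,
\end{equation}
which is independent of $q$, as is the limiting polarization. The same holds for $\omega e^{-\xi}$ when both partons are collinear to $p$, since $q$ enters only through the ratios $q\cdot k/q\cdot p$. Colour conservation then gives:
\begin{itemize}
\item[(e)] If the emitted partons are collinear to leg $i$, then $\bS\simeq\bZ_i$ and $\bS^{(2)}\simeq\bZ_i^{(2)}$.
\end{itemize}

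\subsection{Proof of Result 1}
\begin{enumerate}
\item \textit{The operator $\bK$ is an NLO subtraction.} Let $\rho$ be free of leading singularities. We claim that $\bK\rho\simeq\bF_\ell\rho$ in every single-unresolved limit. In a soft limit, $\bP_i$ and $\bZ_i$ cancel by (a), and $\bS$ reproduces the squared eikonal current. This remains true with a colour correlation inserted, because $E$ is symmetric. It also remains true with the polarization of the gluon open, because
\begin{equation}
\sum_{i,j}\bT_i\cdot\bT_j\,\frac{p_i^\mu p_j^\nu}{(p_i\cdot k)(p_j\cdot k)}=\sum_{i<j}\tau_{ij}\,j_{p_ip_j}^\mu j_{p_ip_j}^\nu\,.
\end{equation}
In a limit collinear to leg $i$, $\bS$ cancels against $\bZ_i$ by (e). If some $n_j$ points along that leg, $\bP_j$ cancels against $\bZ_j$ by (c). What remains is $\bP_i\simeq\bF_\ell$.

It follows that $R_1=W_1-\bK W_0$ has no leading singularity, with either a colour or a spin correlation and for arbitrary PDFs. No term of a second $\bK$ needs both correlations at once. The cancelling histories have the same limiting legs, so a second $\bK$ gives them equal weights. We now write the integrand of Eq.~(\ref{eq:RR}) as
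\begin{equation}
W_2-A_2-\Delta-\bK R_1\,.
\end{equation}
In a single-unresolved limit $\bK R_1\simeq\bF_\ell R_1$. In a double-unresolved limit each kernel of $\bK$ is $\mathcal O(\lambda^{-2})$ and $R_1$ is less singular than $\lambda^{-2}$, so $\bK R_1$ is subleading. For the physical limits it remains to show that
\begin{equation}
\label{eq:goal}
A_2+\Delta\simeq\bF_\ell\,\bK W_0\quad\text{(single limits)}\,,\qquad A_2+\Delta\simeq W_2\quad\text{(double limits)}\,.
\end{equation}

\item \textit{$\Delta$ is leading only when the gluon $s$ alone is soft.} By Eq.~(\ref{eq:Dcoll}), the terms of $\delta_{lj}$ cancel in pairs when $k_s$ is collinear to any of $p_l$, $p_i$, $p_j$ and $n_i$. Any other leading singularity, single or double, requires $\bP_i$ or $\bZ_i$ in Eq.~(\ref{eq:Delta}) to be singular. If their gluon is soft or collinear to $n_i$, the two histories have the same limiting momenta and colour factors, and they cancel by (a) or (c). If legs 1 and 2 are collinear, then $p_l\to z_lp_i$ and $\delta_{lj}$ is suppressed by a power of $\lambda$ relative to its terms. This includes the case in which $k_s$ is collinear to both legs, where we again use Eq.~(\ref{eq:Dcoll}).

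\item \textit{Single collinear limits.} In Eq.~(\ref{eq:A2}), a gluon of $\bS$ that is collinear to a Born leg $i$ cancels against the same gluon from $\bZ_i$, by (e). A gluon collinear to $n_j$ cancels between $\bP_j$ or $\bP_j^{(2)}$ and $\bZ_j$, by (c). In the surviving histories the collinear legs are the daughters of some $\bP_i$, two daughters of some $\bP_i^{(2)}$, or the partons of $\bU^{(2)}$. By (b), these give $\bF_\ell$ acting on the terms of $\bK W_0$ in which the parent is, respectively, an unsplit Born leg, a daughter of $\bP_i$, or the gluon of $\bU$. Together they make up $\bF_\ell\bK W_0$.

\item \textit{Single soft limit.} For a soft gluon $s$, property (a) gives
\begin{equation}
\label{eq:A2soft}
\begin{split}
A_2\simeq\Big\{&\sum_i\bP_i\big[\bE+\tau_{12}E_{12}+\tau_{1n}E_{1n}+\tau_{2n}E_{2n}-C_iE_{in}\big]-\sum_i\bZ_i\big[\bE+N_{in}\big]\\
&+\sum_{i<j}D(p_i,p_j;k_r)\big[\tfrac12\{\tau_{ij},\bE\}+\tau_{ij}N_{ij}\big]\Big\}W_0\,,
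\end{split}
\end{equation}
where $\bE=\bE(k_s)$ runs over the Born legs. We compare this with $\bF_\ell\bK W_0-\Delta$. For the histories of $\bS$, Eq.~(\ref{eq:colour}) with $x_{kl}=E_{kl}$ gives the second line. For those of $\bP_i$ and $\bZ_i$ we have $D'_{lj}\simeq E_{ij}+E_{ln}-E_{in}$, so that by Eq.~(\ref{eq:Theta})
\begin{equation}
-\sum_{j\ne i}\sum_l\bTh_l\cdot\bT_j\,D'_{lj}\simeq\sum_{j\neq i}\tau_{ij}E_{ij}+\tau_{1n}E_{1n}+\tau_{2n}E_{2n}-C_iE_{in}\,.
\end{equation}
Adding the dipole $(1,2)$ and the dipoles that involve neither leg gives the first bracket of Eq.~(\ref{eq:A2soft}). For $\bZ_i$ it reduces to the second bracket, because $p_1=p_i$ and $\tau_{12}=\tau_{2n}=C_A/2$. This completes the first relation in Eq.~(\ref{eq:goal}).

\item \textit{Double-unresolved limits.} In the double soft limit, (a) and (d) give
\begin{equation}
\label{eq:ratio}
\big(1+\bP_j+\bP_j^{(2)}\big)\exp\big(-\bZ_j-\bZ_j^{(2)}\big)\simeq1
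\end{equation}
through two emissions, for every $j$. Eq.~(\ref{eq:A2}) then reduces to $(\frac12\bS^2+\bS^{(2)})W_0$, which reproduces Eq.~(\ref{eq:dsoft}). In a triple collinear limit along leg $i$, the operators $\bS$ and $\bS^{(2)}$ cancel against $\bZ_i$ and $\bZ_i^{(2)}$ by (e). The factors with $j\neq i$ can only contribute if $n_j$ points along leg $i$, and in that case Eq.~(\ref{eq:ratio}) holds by (c) and (d). We are left with $\bP_i^{(2)}W_0\simeq W_2$. In the double collinear and soft-collinear limits we may take a collinear limit $\ell$ first, both in $W_2$ and in each kernel of $A_2$. Steps 3 and 1 then give $A_2\simeq\bF_\ell\bK W_0\simeq\bF_\ell\bF_{\ell'}W_0\simeq W_2$.

\item \textit{Spurious limits.} The remaining singularities of individual terms involve the parent of an outgoing splitting whose daughters stay resolved. Those of $W_0$ are removed by $J_m$. If the parent of the last splitting in $A_1$ or $A_{12}$ becomes unresolved, the singularity cancels within $R_1$. If a gluon in $A_2$ or $\Delta$ becomes collinear to a parent, it cancels by (e) or by step 2.\hfill$\square$
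\end{enumerate}

\section{Integrating the $A_{12}$ counterterm}
\label{sec:int}
We integrate at fixed Born kinematics. The symmetry factor in Eq.~(\ref{eq:PS}) compensates the sum over parton labels in the histories. All integrals converge absolutely for $\mathrm{Re}\,\eps<0$, so the two emissions can be integrated one after the other. Each gives a factor
\begin{equation}
a_s=\frac{\alpha_s}{2\pi}\,\frac{(4\pi\mu^2/\Lambda^2)^\eps}{\Gamma(1-\eps)}\,.
\end{equation}

\subsection{One emission}
For $k=\alpha p+\beta q+k_\perp$ and for an outgoing splitting with $z=z_1$, the measures are
\begin{equation}
\begin{split}
8\pi\alpha_s\mu^{2\eps}[\rd k]&=a_s\,(2p\cdot q)^{1-\eps}(\alpha\beta)^{-\eps}\,\rd\alpha\,\rd\beta\,,\\
8\pi\alpha_s\mu^{2\eps}[\rd p_1][\rd p_2]&=a_s\,[\rd p_i]\,[t\,z(1-z)]^{-\eps}\,\rd t\,\rd z\,,
\end{split}
\end{equation}
times a normalized azimuthal average. The variables $\alpha$, $\beta$ and $t$ run from $0$ to $\infty$. Since $D=e^{-\alpha-\beta}/(\alpha\beta\,p\cdot q)$, we find
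\begin{equation}
\label{eq:intD}
\int_1D(p,q;k)\,\{1,\alpha^{-\eps},\beta^{-\eps}\}=a_s\,\kappa\,(2p\cdot q)^{-\eps}\,\{1,\chi,\chi\}\,,
\end{equation}
with
\begin{equation}
\kappa=2\Gamma(-\eps)^2\,,\qquad \chi=\frac{\Gamma(-2\eps)}{\Gamma(-\eps)}\,.
\end{equation}
For an incoming splitting we use the first measure with $p=p_i$, $q=n_i$, $\alpha=(1-z)/z$ and $\beta=t$. For both types of leg, the azimuthal average turns the collinear factor into $P(z)/t$, with $P$ given in Table~\ref{tab:P}. Writing $s_{12}=\zeta t$, we have
\begin{equation}
(z_1,z_2,\zeta)=(z,\,1-z,\,1)\ \ \text{(outgoing)}\,,\qquad
(z_1,z_2,\zeta)=\Big(\frac1z,\,\frac{1-z}z,\,\frac1z\Big)\ \ \text{(incoming)}\,.
\end{equation}
Hence, for any function $\varphi$ of $z$ and of the flavours,
\begin{equation}
\label{eq:intP}
\int_1\bP_i\,\varphi\,\{1,t^{-\eps}\}=a_s\,\langle\varphi\rangle_i\,\{1,\chi\}\,.
\end{equation}
The quantity $\langle\varphi\rangle_i$ is a constant for an outgoing leg and acts on the PDFs for an incoming one,
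\begin{equation}
\label{eq:avg}
\begin{aligned}
\langle\varphi\rangle_i&=\Gamma(-\eps)\sum_{(1,2)}\int_0^1\rd z\,[z(1-z)]^{-\eps}P(z)\,\varphi&&\text{(outgoing)}\,,\\
\langle\varphi\rangle_i\,f_i(x)&=\Gamma(-\eps)\sum_{(1,2)}\int_x^1\frac{\rd z}z\Big(\frac z{1-z}\Big)^{\eps}P(z)\,\varphi\,f_1\Big(\frac xz\Big)&&\text{(incoming)}\,.
\end{aligned}
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|l|}
\hline
leg $i$ & $(1,2)$ & $P(z)$\\
\hline\hline
$q$, outgoing or incoming & $(q,g)$ & $C_F\big[\frac{2z}{1-z}+(1-\eps)(1-z)\big]$\\
\hline
$g$, outgoing & $(g,g)$ & $C_A\big[\frac z{1-z}+\frac{1-z}z+z(1-z)\big]$\\
$g$, outgoing & $(q,\bar q)$ & $n_fT_R\big[1-\frac{2z(1-z)}{1-\eps}\big]$\\
\hline
$q$, incoming & $(g,\bar q)$ & $T_R\big[1-\frac{2z(1-z)}{1-\eps}\big]$\\
$g$, incoming & $(g,g)$ & $2C_A\big[\frac z{1-z}+\frac{1-z}z+z(1-z)\big]$\\
$g$, incoming & $(q,q)$, $(\bar q,\bar q)$ & $C_F\big[\frac{2(1-z)}z+(1-\eps)z\big]$\\
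\hline
\end{tabular}
\caption{The channels in Eq.~(\ref{eq:avg}), including symmetry factors. Antiquark legs follow by charge conjugation.}
\label{tab:P}
\end{table}

It follows that $\int_1\bK=a_s\bI$ on any list of legs, where
\begin{equation}
\label{eq:I}
\bI=\bSig+\sum_ih_i\,,\qquad \bSig=\kappa\sum_{i<j}\tau_{ij}\,s_{ij}^{-\eps}\,,\qquad h_i=\cJ_i-\kappa C_i\,,\qquad \cJ_i=\langle1\rangle_i\,.
\end{equation}
Note that $h_i$ does not depend on any momentum. From now on $\bI$ and all colour operators refer to the Born legs, and the subscripts $q$ and $g$ denote outgoing partons. In a product of two operators on the same incoming leg, the right-hand one acts first on the PDFs, with the flavour passed to it by the left-hand one. For example, $\cJ_ih_i=\langle h_1\rangle_i$ for an incoming leg.

\subsection{Two emissions}
\noindent\textbf{Result 2.} \textit{For every $m$ and every partonic channel, and exactly in $\eps$, the integrated iterated counterterm is $\int_2A_{12}=a_s^2\,\bI_{12}W_0$, with}
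\begin{equation}
\label{eq:main}
\boxed{\;\bI_{12}=\bI^2+h_g\bSig+\frac{C_A}2\kappa^2(2\chi-1)\sum_{i<j}\tau_{ij}\,s_{ij}^{-2\eps}-\kappa\sum_i\sum_{j\ne i}\bu_i\cdot\bT_j\,s_{ij}^{-\eps}+\sum_iv_i\,.\;}
\end{equation}
\textit{The coefficients depend only on the type of leg. With $y=h_g+\frac12C_A\kappa\chi$ they are}
\begin{align}
\bu_i&=\big\langle\bTh_1(z_1^{-\eps}-1)+\bTh_2(z_2^{-\eps}-1)\big\rangle_i-\frac{C_A}2\kappa(\chi-1)\,\bT_i\,,\label{eq:u}\\
v_i&=\big\langle h_1+h_2+\kappa\chi\,\tau_{12}\,\zeta^{-\eps}\big\rangle_i-\cJ_ih_i-\kappa C_i\,y\,.\label{eq:v}
\end{align}

The derivation takes three steps.
\begin{enumerate}
\item \textit{Second emission after $\bP_i$ or $\bZ_i$.} We have $2p_l\cdot n_i=z_l=2(z_lp_i)\cdot n_i$. By Eq.~(\ref{eq:intD}), the last two terms in Eq.~(\ref{eq:replace}) therefore have equal integrals, and
\begin{equation}
\int_1D'_{lj}=a_s\,\kappa\,(z_ls_{ij})^{-\eps}\,.
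\end{equation}
Using $\bTh_1+\bTh_2=\bT_i$, the second emission integrates to $a_s$ times
\begin{equation}
\label{eq:inner1}
(\bI-h_i)+h_1+h_2+\kappa\,\tau_{12}\,s_{12}^{-\eps}-\kappa\sum_{j\ne i}\sum_l\bTh_l\cdot\bT_j\,(z_l^{-\eps}-1)\,s_{ij}^{-\eps}\,.
\end{equation}
This does not depend on the azimuth of the first emission.

\item \textit{Second emission after $\bS$.} For a first gluon $k_r=\alpha p_i+\beta p_j+k_\perp$ we have $s_{ir}=\beta s_{ij}$ and $s_{jr}=\alpha s_{ij}$. We apply Eq.~(\ref{eq:colour}) with $x_{kl}=\kappa s_{kl}^{-\eps}$ and add the collinear terms. This replaces $\tau_{ij}$ by $a_s$ times
\begin{equation}
\label{eq:inner2}
\tfrac12\{\tau_{ij},\bI\}+\tau_{ij}\Big[h_g+\frac{C_A}2\kappa\,s_{ij}^{-\eps}\big(\alpha^{-\eps}+\beta^{-\eps}-1\big)\Big]\,.
\end{equation}

\item \textit{First emission.} Eqs.~(\ref{eq:inner1}) and (\ref{eq:inner2}) contain only the weights that occur in Eqs.~(\ref{eq:intD}) and (\ref{eq:intP}). For $\bZ_i$ we have $z_1=1$, $z_2=\alpha$, $s_{12}=\beta$ and $\bTh_2=C_A\bT_i/(2C_i)$. In units of $a_s^2$, the three types of history give
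\begin{align}
\bS:\quad&\bSig\,\bI+h_g\bSig+\frac{C_A}2\kappa^2(2\chi-1)\sum_{i<j}\tau_{ij}\,s_{ij}^{-2\eps}\,,\\
\bP_i:\quad&\cJ_i(\bI-h_i)+\big\langle h_1+h_2+\kappa\chi\tau_{12}\zeta^{-\eps}\big\rangle_i\nonumber\\
&\qquad-\kappa\sum_{j\ne i}\sum_l\big\langle\bTh_l(z_l^{-\eps}-1)\big\rangle_i\cdot\bT_j\,s_{ij}^{-\eps}\,,\\
\bZ_i:\quad&\kappa C_i(\bI+y)-\frac{C_A}2\kappa^2(\chi-1)\sum_{j\ne i}\bT_i\cdot\bT_j\,s_{ij}^{-\eps}\,.
\end{align}
The combination $\bS+\sum_i(\bP_i-\bZ_i)$ is Eq.~(\ref{eq:main}).\hfill$\square$
\end{enumerate}

\subsection{Explicit coefficients}
For outgoing legs the $z$ integrals are Beta functions. Let $b^{kl}$ be the contribution of one channel to $\langle z_1^{-k\eps}z_2^{-l\eps}\rangle$. With $\nu_1=1-(k+1)\eps$, $\nu_2=1-(l+1)\eps$, $\nu=\nu_1+\nu_2$ and $G=\Gamma(-\eps)\Gamma(\nu_1)\Gamma(\nu_2)/\Gamma(\nu)$, we have
\begin{equation}
\begin{split}
b_{qg}^{kl}&=C_F\,G\,\Big[\frac{2\nu_1}{\nu_2-1}+\frac{(1-\eps)\nu_2}{\nu}\Big]\,,\qquad
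b_{q\bar q}^{kl}=n_fT_R\,G\,\Big[1-\frac{2\nu_1\nu_2}{(1-\eps)\nu(\nu+1)}\Big]\,,\\
b_{gg}^{kl}&=C_A\,G\,\Big[\frac{\nu_1}{\nu_2-1}+\frac{\nu_2}{\nu_1-1}+\frac{\nu_1\nu_2}{\nu(\nu+1)}\Big]\,.
\end{split}
\end{equation}
Then $\cJ_q=b_{qg}^{00}$, $\cJ_g=b_{gg}^{00}+b_{q\bar q}^{00}$ and
\begin{equation}
\begin{split}
\bu_q&=\Big[b_{qg}^{10}-\cJ_q+\frac{C_A}{2C_F}\big(b_{qg}^{01}-b_{qg}^{10}\big)-\frac{C_A}2\kappa(\chi-1)\Big]\bT_q\,,\\
\bu_g&=\Big[b_{gg}^{10}+b_{q\bar q}^{10}-\cJ_g-\frac{C_A}2\kappa(\chi-1)\Big]\bT_g\,,\\
v_q&=h_q\,y\,,\qquad v_g=h_g\,y+b_{q\bar q}^{00}\big[2(h_q-h_g)+\kappa\chi(C_F-C_A)\big]\,.
\end{split}
\end{equation}
The tensor $\mathbf d$ drops out of $\bu_g$ by the symmetry $z\leftrightarrow1-z$. It survives for an incoming gluon, where it multiplies the difference of quark and antiquark PDFs.

For incoming legs, $z$ is the variable of the PDF convolution. The term $\langle h_1\rangle_i$ in Eq.~(\ref{eq:v}) cancels against $\cJ_ih_i$. The kernels of $h_i$, $\bu_i$ and $v_i$ can then be read off from Eq.~(\ref{eq:avg}): they consist of $\delta(1-z)$ and finitely many terms $z^\sigma(1-z)^{\nu-1}$. The only further integral is the convolution $\cJ_i\cJ_i$ inside $\bI^2$. In the convolution $\int_z^1\rd z'/z'$ we substitute $z'=1-(1-z)w$ and obtain Euler's integral,
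\begin{equation}
\label{eq:conv}
\begin{split}
&\big[z^\sigma(1-z)^{\nu-1}\big]\otimes\big[z^{\sigma'}(1-z)^{\nu'-1}\big]\\
&\qquad=\frac{\Gamma(\nu)\Gamma(\nu')}{\Gamma(\nu+\nu')}\,z^\sigma(1-z)^{\nu+\nu'-1}\,{}_2F_1(\sigma-\sigma'+\nu,\,\nu';\,\nu+\nu';\,1-z)\,.
\end{split}
\end{equation}

Every term of $\bI_{12}$ factorizes between the two beams. Its endpoint singularities have the form $(1-z)^{-1-n\eps}$, $n=1,2$, times a function that is analytic at $z=1$. The expansion by regions used in Ref.~\cite{source} is therefore not needed, and the distributional expansion follows to any order from
\begin{equation}
(1-z)^{-1-n\eps}=-\frac{\delta(1-z)}{n\eps}+\sum_{k\ge0}\frac{(-n\eps)^k}{k!}\Big[\frac{\ln^k(1-z)}{1-z}\Big]_+\,.
\end{equation}

\section{Putting the double-real counterterms together}
\label{sec:together}
The integral of $A_1$ is $a_s\bI W_1$, with Eq.~(\ref{eq:I}) evaluated on the legs of $W_1$. In $A_2$ the factors are integrated independently. With $\bar\bU=\bSig-\kappa\sum_iC_i$ we obtain
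\begin{equation}
\int_2A_2=a_s^2\Big[\sum_i\cJ_i^{(2)}+\sum_{i<j}\cJ_i\cJ_j+\bar\bU\sum_i\cJ_i+\frac12\bar\bU^2+\Omega\Big(\sum_{i<j}\tau_{ij}s_{ij}^{-2\eps}-\sum_iC_i\Big)\Big]W_0\,.
\end{equation}
Here $\int_2\bP_i^{(2)}=a_s^2\cJ_i^{(2)}$ and $\int_2\omega\,e^{-\xi}=a_s^2\,\Omega(\eps)\,(2p\cdot q)^{-2\eps}$, where the power is fixed by Lorentz invariance and dimensional analysis. Neither object depends on the process, and neither is new. The variable $t$ in Eq.~(\ref{eq:maps}) is the argument of the inclusive jet function or of the virtuality-dependent beam function. Hence $\cJ_i^{(2)}$ is the Laplace transform of their bare double-real parts, which enter the two-loop calculations of Refs.~\cite{jet,beam,RW}. Similarly, $\xi$ is proportional to the radiated energy in the dipole rest frame. Hence $\Omega$ is the Laplace transform of the correlated double-real part of the Drell--Yan threshold soft function~\cite{Belitsky}.

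The poles provide two checks. Let $\gamma_q=\frac32C_F$ and $\gamma_g=\frac{11}6C_A-\frac23n_fT_R$, and let $P^{(0)}$ be the regularized Altarelli--Parisi kernel. Expanding Eq.~(\ref{eq:I}) gives
\begin{equation}
\bI=\sum_i\Big(\frac{C_i}{\eps^2}+\frac{\gamma_i}\eps\Big)-\frac2\eps\sum_{i<j}\tau_{ij}\ln s_{ij}-\frac1\eps\big(P_a^{(0)}+P_b^{(0)}\big)+\mathcal O(\eps^0)\,.
\end{equation}
These are the poles needed to cancel those of a one-loop matrix element and its collinear remnant~\cite{NLO}. Furthermore, the square bracket in Eq.~(\ref{eq:inner2}) equals
\begin{equation}
\frac{C_A}{\eps^2}-\frac{C_A}\eps\ln\frac{s_{ir}s_{jr}}{s_{ij}}+\frac{\gamma_g}\eps+\mathcal O(\eps^0)\,.
\end{equation}
As they should be, these poles are opposite to those of the dipole part of the renormalized one-loop soft factor~\cite{CG1}.

As an example we take the process studied in Ref.~\cite{source}, namely $gg\to H$ with $n_f=0$, and choose $\Lambda=m_H$. For each beam define the kernels
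\begin{equation}
\begin{split}
\cJ(z)&=2C_A\,\Gamma(-\eps)\Big(\frac z{1-z}\Big)^\eps\Big[\frac z{1-z}+\frac{1-z}z+z(1-z)\Big]\,,\\
\mathcal G(z)&=\cJ(z)\Big\{z^\eps\big[1+\chi+(1-z)^{-\eps}\big]-2\Big\}\,.
\end{split}
\end{equation}
Then $\bI=\cJ_a+\cJ_b-\kappa C_A$, and the complete integrated iterated counterterm is
\begin{equation}
\bI_{12}=\bI^2+h_g\bI+\frac{\kappa C_A}2\Big[\mathcal G_a+\mathcal G_b-\kappa C_A(2\chi-1)\Big]\,,
\end{equation}
with
\begin{equation}
h_g=-C_A\,\frac{3(1-\eps)(4-3\eps)}{2\eps(3-2\eps)}\,\frac{\Gamma(-\eps)\Gamma(1-\eps)^2}{\Gamma(2-2\eps)}-\kappa C_A\,.
\end{equation}
This can be checked without the colour algebra of Sec.~\ref{sec:scheme}. In this case $n_a=p_b$ and $n_b=p_a$, so that $\Delta=0$ and $\bK W_0=(\bP_a+\bP_b-\bS)W_0$. On three gluons every $\tau_{kl}$ equals $C_A/2$. Inserting these values in Eq.~(\ref{eq:I}) and integrating over the first emission gives the same formula.

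\section{Summary and outlook}
\label{sec:summary}
We have constructed completely local double-real counterterms, without sectors, for the hadronic production of a colour singlet with any number of jets. We have shown that they cancel the leading singularity in every unresolved limit. The iterated counterterm integrates to Eq.~(\ref{eq:main}), which holds in full colour, in all channels and to all orders in $\eps$. The corresponding CoLoRFul result is known without jets and through $\mathcal O(\eps^0)$. The double-unresolved counterterm requires no integrals beyond those of known two-loop jet, beam and soft functions.

Our counterterms differ from those of {\tt NNLOCAL} away from the limits, so Eqs.~(\ref{eq:A1})--(\ref{eq:A12}) must be used as a set. The singlet absorbs the transverse recoil, which means that pure jet production is not covered. We have not constructed the real-virtual counterterms, and hence have not displayed the cancellation of the two-loop poles. We have also not studied the numerical performance of the scheme. These are the remaining steps towards a full NNLO computation.

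\end{document}
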